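\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbA}{\mathbb A}
\newcommand{\mbP}{\mathbb P}
\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbC}{\mathbb C}
\newcommand{\mbQ}{\mathbb Q}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcK}{\mathcal K}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcY}{\mathcal Y}
\newcommand{\mcZ}{\mathcal Z}
\newcommand{\bt}{\mathbf t}
\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}
\newcommand{\bs}{\mathbf s}
\def\d{\partial}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
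\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Formulas for the Gromov--Witten potential]{Formulas for the Gromov--Witten potential of a projective variety in terms of stationary invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buryak solved the Virasoro type constraints for an elliptic curve and thereby expressed its full Gromov--Witten potential through the stationary invariants. We solve these constraints for every smooth projective variety of positive even dimension, as well as for every curve. A solution is recovered from its stationary part by operators with explicit kernels $Je^{W/\hbar}$ that depend only on classical cohomology. In odd dimensions $d\ge3$ we show that the constraints do not suffice for such a reconstruction. For uniruled varieties of any dimension we prove a second reconstruction formula, which does not use the Virasoro constraints.
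\end{abstract}


\maketitle

\section{Introduction}

The \emph{Gromov--Witten invariants} $\langle\tau_{k_1}(\gamma_1)\ldots\tau_{k_n}(\gamma_n)\rangle_{g,\beta}$ of a smooth projective variety $X$ depend multilinearly on cohomology classes $\gamma_i$. We call an invariant \emph{stationary} if all these classes belong to
$$
H_{\st}:=\bigoplus_{r,s\ge1}H^{r,s}(X).
$$
Thus the unit, all of $H^1(X)$, and all holomorphic and antiholomorphic forms are excluded. For a curve, $H_{\st}$ is spanned by the class of a point, and we get the usual notion. This paper is about recovering all the invariants, in all genera, from the stationary ones.

\medskip

For curves, Okounkov and Pandharipande~\cite{OP06} gave a recursion that does this. It consists of the Virasoro constraints and two further families of constraints attached to $H^{1,0}$ and $H^{0,1}$ (see also~\cite{Zho20}). Buryak~\cite{Bur22} solved the recursion for an elliptic curve: in positive genus the potential is obtained from its stationary part by an explicit substitution. For curves of any genus, a closed formula for the degree zero part of the potential was found by Yang~\cite{Yan22}.

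\medskip

Virasoro constraints for an arbitrary $X$ were conjectured by Eguchi, Hori, and Xiong~\cite{EHX97} and by Katz, see~\cite{Get99}. They hold, for example, for curves~\cite{OP06} and for varieties with semisimple quantum cohomology~\cite{Giv01,Tel12}. A proof for all smooth projective varieties has just been posted by Liu and Wang~\cite{LW26}. Since they state that they have not yet verified it independently, we keep the constraints as an explicit hypothesis wherever we use them.

\medskip

The method of~\cite{Bur22} relies on the fact that the constraints for an elliptic curve are of first order. In general they are of second order, and already for a surface they contain products of a derivative along the unit and a derivative along the point class. A substitution cannot solve such a system.

\medskip

Here we solve it in closed form when $d=\dim X$ is even and positive, or $d=1$ (Theorem~\ref{main theorem}). For an elliptic curve the answer reduces to Buryak's formula. This range of dimensions is optimal: for odd $d\ge3$ the constraints have different solutions with the same stationary part (Proposition~\ref{prop:odd}). We then prove, with no hypothesis on the dimension or on the Virasoro constraints, a reconstruction formula for all uniruled varieties, in particular for all Fano varieties (Theorem~\ref{second theorem}). One would like to know that the stationary invariants determine the whole theory for \emph{every} $X$ of positive dimension. Granting~\cite{LW26}, we obtain this except for varieties of odd dimension $d\ge3$ that are not uniruled and whose canonical class is not nef (Corollary~\ref{corollary}). We do not settle that case.

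\medskip

The first proof uses Givental's formalism~\cite{Giv01} and the description of the Virasoro operators as vector fields on a line~\cite{Get99,Giv01}. Its guiding idea, to absorb one isotropic field into a change of coordinate, is that of the light-cone gauge in string theory~\cite{GGRT73}. The second proof combines the comparison of descendants and ancestors~\cite{KM98} with a property of the quantum period that we prove in the appendix.

\subsection*{Notation and conventions}

\begin{itemize}
\item $X$ is a connected smooth complex projective variety of dimension $d\ge1$. We write $H:=H^*(X,\mbC)$, $(\cdot,\cdot)$ for the Poincar\'e pairing, $c_1:=c_1(T_X)$, and $\pt$ for the class of a point. Curve classes are taken modulo torsion, so the Novikov ring $\Lambda$ is a domain.

\smallskip

\item We put $A:=\bigoplus_sH^{0,s}$ and $F^j:=\bigoplus_{r\ge j}H^{r,s}$. Then $H=A\oplus F^1$, $F^d=(F^1)^\perp\subset F^1$, and $H_{\st}=F^1\cap\overline{F^1}$. The superscripts $A$ and $\circ$ denote the components in $A$ and in $H^0$.

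\smallskip

\item Variables have the parity of the corresponding classes, and the Koszul sign rule is used. All vectors and operators are taken to be even, odd classes being multiplied by odd parameters.

\smallskip

\item We work with formal series in variables $t^a_k$ and $p_{a,k}$. Saying that such a series belongs to a vector space, e.g., to $A[\lambda]$, means that the coefficient of each monomial does.

\smallskip

\item $(a)_k:=\Gamma(a+k)/\Gamma(a)$. For a Laurent series $f$ in $z^{-1}$ or in $\lambda^{-1}$, we denote by $f_+$ its polynomial part, put $f_-:=f-f_+$, and denote by $\Res f$ the coefficient of $z^{-1}$ or $\lambda^{-1}$.
\end{itemize}

\section{The Gromov--Witten potential in even dimensions and in dimension one}

We first recall the Virasoro constraints, following~\cite{Get99,Giv01}, and then give their solution in Theorem~\ref{main theorem}.

\medskip

Choose a basis $\gamma_a$ of $H$ that consists of classes of pure Hodge type and contains $\gamma_1=1$ and $\gamma_{\pt}=\pt$. Put $\bt(z):=\sum t^a_k\gamma_az^k$, $\bq:=\bt-z$, and
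$$
\mcF_g:=\sum_{n,\beta}\frac{Q^\beta}{n!}\int_{[\oM_{g,n}(X,\beta)]^\vir}\prod_{i=1}^n\ev_i^*\bt(\psi_i),\qquad Z:=\exp\Big(\sum_{g\ge0}\hbar^{g-1}\mcF_g\Big).
$$
Let $Z^{\st}$ be obtained from $Z$ by setting $t^a_k=0$ for all $\gamma_a\notin H_{\st}$. We label the Taylor coefficients of any series in $\bt$ by products of insertions $\tau_k(\gamma_a)$.

\medskip

The space $\mcH:=H((z^{-1}))=\mcH_+\oplus\mcH_-$ has the symplectic form $\Omega(f_1,f_2):=\Res(f_1(-z),f_2(z))$. The coordinates of $\bp\in\mcH_-$ are defined by $\Omega(\bp,\bt)=\sum p_{a,k}t^a_k$. For an operator $L$ that is skew with respect to $\Omega$, put $h_L(f):=\frac12\Omega(f,Lf)$ and define a differential operator $\widehat L$ in $\bt$ by
$$
\widehat L\,e^{\Omega(\bp,\bt)/\hbar}=\hbar^{-1}h_L(\bq+\bp)\,e^{\Omega(\bp,\bt)/\hbar}.
$$
Let $b$ act on $H^{r,s}$ by $b_r:=r+\frac{1-d}{2}$, and consider the following operators on $\mcH$:
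$$
\theta:=z\frac{d}{dz}+b+\frac{c_1}{z},\qquad \lambda:=\theta z,\qquad \d:=z^{-1}.
$$
They commute with multiplication by $A$, and $[\d,\lambda]=1$. So differential operators in $\lambda$ with coefficients in $A[\lambda]$ act on $\mcH$. This action preserves each $F^j$ and does not lower the cohomological degree. Since $\theta$ and $z$ are skew, so is $\xi\d$ for every $\xi\in A[\lambda]$. Note that
\begin{gather}\label{eq:leading}
\lambda^k\d\,z^n\equiv(n+b_0)_k\,z^{n+k-1}\pmod{F^1},\qquad k\ge0,\quad n\in\mbZ.
\end{gather}
Define
$$
\mcL_\xi:=\widehat{\xi\d}+\kappa\,(\xi^\circ)'(0),\qquad \kappa:=\frac14\str_H\big(b(1-b)\big)=\frac1{48}\int_X\big((3-d)c_d-2c_1c_{d-1}\big).
$$
The \emph{Virasoro constraints} are the equations $\mcL_{\lambda^{k+1}}Z=0$, $k\ge-1$.

\medskip

For a series $\phi\in A[\lambda]$ that equals $\lambda$ at $\bt=\bp=0$, the operator
$$
T_\phi:=\sum_{n\ge0}\frac{(\phi(\lambda)-\lambda)^n}{n!}\,\d^n
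$$
acts on functions of $\lambda$ by the substitution $\lambda\mapsto\phi(\lambda)$. Hence, for a variation $\delta$ of $\phi$,
\begin{gather}\label{eq:variation of T}
\delta\phi=\eta\phi'\quad\Longrightarrow\quad\delta T_\phi=\eta\d\,T_\phi.
\end{gather}
Applying this along the segment from $\lambda$ to $\phi$, we see that the action of $T_\phi$ on $\mcH$ preserves $\Omega$.

\medskip

Suppose now that $d=1$ or $d$ is even. This means exactly that
\begin{gather}\label{eq:nonvanishing}
(1+b_0)_k=\big(\tfrac{3-d}{2}\big)_k\ne0\quad\text{for all }k\ge0.
\end{gather}
Set $p_{a,k}=0$ for $\gamma_a\in A$, and define series $\phi\in A[\lambda]$ and $\bs\in F^1[z]$ by the equation
\begin{gather}\label{eq:defining equation}
f_+=\bt-z,\qquad\text{where}\quad f:=T_\phi(\bp+\bs-z).
\end{gather}
Its linear part at $\phi=\lambda$, $\bs=\bp=0$ is $\bs-(\phi-\lambda)\d z=\bt$. By~\eqref{eq:leading} and~\eqref{eq:nonvanishing} this linear equation is uniquely solvable, so~\eqref{eq:defining equation} has a unique formal solution. Let $\varphi:=\phi^\circ$, let $v$ be the series without constant term such that $\varphi(v)=0$, and put
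\begin{align*}
W&:=\tfrac12\Omega(f,\bq)+\tfrac12\Omega(\bp,\bs),\qquad\qquad M:=\log\Big(1+\sum_{k\ge0}\big(\tfrac{d-1}{2}\big)_{k+2}\,\frac{p_{\pt,k}}{\varphi(\lambda)^{k+2}}\Big),\\
J&:=\varphi'(v)^{-\kappa}\exp\left(\frac{\chi(\mathcal O_X)}{2}\Res\left[\Big(M_+-\log\varphi'-(d-1)\log\frac{\varphi}{\lambda-v}\Big)M'\right]\right).
\end{align*}
Finally, for a series $Y(\bt)$ define
$$
K(\bt,\bp):=Je^{W/\hbar},\qquad(\mcK Y)(\bt):=K\Big(\bt,\hbar\frac{\d}{\d\tilde\bt}\Big)Y(\tilde\bt)\Big|_{\tilde\bt=0},
$$
where the signs for odd variables are such that $\mcK e^{\Omega(\bp,\bt)/\hbar}=K$. Exchanging the two Hodge degrees in all these definitions gives operators $\overline\mcL_\xi$, $\xi\in\overline A[\lambda]$, and $\overline\mcK$.

\medskip

\begin{theorem}\label{main theorem}
Let $d$ be even or $d=1$.
\begin{itemize}
\item[1.] Each Taylor coefficient of $K$ with respect to $\bt$ is a polynomial in the $p_{a,k}$ and $\hbar^{-1}$, so $\mcK$ is well defined. For any $Y$, the series $\mcK Y$ is the unique solution of the equations $\mcL_\xi(\cdot)=0$, $\xi\in A[\lambda]$, that agrees with $Y$ on $F^1[z]$.

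\smallskip

\item[2.] If $X$ satisfies the Virasoro constraints, then
\begin{gather}\label{eq:main formula}
Z=\mcK\,\overline\mcK\,Z^{\st}.
\end{gather}
The same formula holds for any series annihilated by all $\mcL_\xi$ and $\overline\mcL_\xi$.
\end{itemize}
\end{theorem}

\medskip

\begin{example}
For a curve we have $\kappa=M=0$, so $J=1$, and $\phi=\lambda-\sum_{\gamma_a\in A}t^a_k\gamma_a\lambda^k/k!$. For an elliptic curve, $T_\phi$ preserves $\mcH_-$. Then $\bs$ does not depend on $\bp$, we have $W=W|_{\bp=0}+\Omega(\bp,\bs)$, and $\mcK Y=e^{W|_{\bp=0}/\hbar}\,Y(\bs)$. So~\eqref{eq:main formula} gives
$$
\mcF_g(\bt)=\mcF_g\Big(\sum_ku_k(\bt)\,\pt\,z^k\Big),\qquad g\ge1,
$$
for certain series $u_k$. As observed in~\cite{Bur22}, the series $v_k:=\d^{k+2}\mcF_0/(\d t^1_0)^{k+2}$ is killed by the vector field parts of all the constraints and restricts to $t^{\pt}_k$ on $H_{\st}[z]$. Applying~\eqref{eq:main formula} to the solution $v_kZ$, we get $u_k=v_k$. Together with the divisor equation, this is the main theorem of~\cite{Bur22}.
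\end{example}

\begin{example}
For a surface, both $\varphi$ and $J$ depend on $\bp$. Their coefficients of $t^1_3$ are, respectively,
$$
-\tfrac8{15}\lambda^3+\tfrac25p_{\pt,0}\lambda+p_{\pt,1}\qquad\text{and}\qquad-\tfrac25\big(\kappa+4\chi(\mathcal O_X)\big)p_{\pt,0}.
$$
\end{example}

\begin{remark}
Although~\eqref{eq:main formula} covers all genera, $\log K$ has only two terms in $\hbar$. They involve only the algebra $H$ with its pairing, its Hodge decomposition, and $c_1$. By Part~1, the constraints $\mcL_\xi$ impose no condition on the restriction to $F^1[z]$, so they cannot remove any further insertion. If $A=\mbC$, then~\eqref{eq:main formula} is simply $Z=\mcK Z^{\st}$.
\end{remark}

\medskip

The first lemma needed for the proof holds in all dimensions. It extends the odd constraints of~\cite{OP06}.

\begin{lemma}\label{lemma:string}
For any $X$ we have $\widehat{\alpha\d}\,Z=0$ for all $\alpha\in A+\overline A$. If $X$ satisfies the Virasoro constraints, then $Z$ is annihilated by all $\mcL_\xi$ and $\overline\mcL_\xi$.
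\end{lemma}
\begin{proof}
The invariants are compatible with complex conjugation, so we only consider $\alpha\in H^{0,s}$. Let $\pi\colon\oM_{g,n+1}(X,\beta)\to\oM_{g,n}(X,\beta)$ be the forgetful map. The virtual class of its target is a rational combination of images of smooth projective varieties $V$. The virtual class of its source is the flat pull-back, hence a combination of images of smooth projective varieties $V'$ over $V$ with $\dim V'=\dim V+1$. The Gysin map of $V'\to V$ lowers the Hodge type by $(1,1)$, so it kills $\ev_{n+1}^*\alpha$. Thus $\ev_{n+1}^*\alpha\cdot\pi^*(\cdot)$ has zero virtual integral. Now the comparison $\psi_i^k=\pi^*\psi_i^k+D_i\,\pi^*\psi_i^{k-1}$, where $D_i$ is the $i$-th section, gives $\widehat{\alpha\d}\,Z=0$ exactly as for the string equation. The two exceptional cases with $\beta=0$ are $(g,n)=(0,2)$, which gives the quadratic term of $\widehat{\alpha\d}$, and $\langle\tau_0(\alpha)\rangle_{1,0}=-\frac1{24}\int_Xc_{d-1}\alpha=0$.

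Recall~\cite{Giv01} that $[\widehat L_1,\widehat L_2]+\widehat{[L_1,L_2]}$ is a constant, given by supertraces of products of an off-diagonal block of $L_1$ with one of $L_2$. It vanishes if $L_1$ raises the cohomological degree and $L_2$ does not lower it. So for $s>0$ the equation $\mcL_{\alpha\lambda^k}Z=0$ follows from $[\alpha\d,\lambda^{k+1}\d]=(k+1)\alpha\lambda^k\d$.
\end{proof}

\begin{lemma}\label{lemma:recursion}
Assume~\eqref{eq:nonvanishing}, and let $\mcL_\xi Y=0$ for all $\xi\in A[\lambda]$. Then every Taylor coefficient of $Y$ is a finite $\mbC[\hbar^{\pm1}]$-linear combination of Taylor coefficients with insertions in $F^1$. If the insertions of the given coefficient lie in $\overline{F^1}$, then only stationary coefficients occur.
\end{lemma}
\begin{proof}
We use induction on the number of insertions from $A$, and then on the sum of their descendant indices. Given $\tau_k(\alpha)\mathsf M$ with $\alpha\in A$, take the Taylor coefficient of $\mcL_{\alpha\lambda^k}Y=0$ labelled by $\mathsf M$. By~\eqref{eq:leading}, the shift $-z$ in $\bq$ contributes $-(1+b_0)_k\,\tau_k(\alpha)\mathsf M$ and terms with fewer insertions from $A$. The other terms of order at most one in $\mcL_{\alpha\lambda^k}$ also give fewer insertions from $A$. The second order terms add to $\mathsf M$ two insertions of indices at most $k-2$. They cannot both come from $A$, since the dual vectors lie in the isotropic subspace $F^d((z^{-1}))$, which is preserved by $\alpha\lambda^k\d$. This completes the induction. If $\alpha\in\overline{F^1}$, then $\alpha\lambda^k\d$ takes values in $\overline{F^1}((z^{-1}))$, so all the new insertions lie in $\overline{F^1}$.
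\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}]
For $\bt\in F^1[z]$ the solution of~\eqref{eq:defining equation} is $\phi=\lambda$, $\bs=\bt$. Since $\Omega(\bp,z)=0$, we get $K=e^{\Omega(\bp,\bt)/\hbar}$ there. We show in Lemma~\ref{lemma:kernel} below that $\mcL_\xi K=0$. Then Lemma~\ref{lemma:recursion} gives the polynomiality of the coefficients of $K$. It follows that $\mcK Y$ is a solution that agrees with $Y$ on $F^1[z]$, and it is unique by the same lemma.

For Part~2, Lemma~\ref{lemma:string} shows that $Z=\mcK Z$ and that $Z-\overline\mcK Z^{\st}$ is annihilated by all $\overline\mcL_\xi$. This difference vanishes on $H_{\st}[z]$. By the conjugate of the last claim of Lemma~\ref{lemma:recursion}, it vanishes on $F^1[z]$. Hence it is killed by $\mcK$, which is~\eqref{eq:main formula}.
\end{proof}

To check that $\mcL_\xi K=0$ we need a trace formula. For an operator $L$, denote by $L_{+-}$ its block from the negative part to the positive part. For $L=\xi\d$ this block has finite rank.

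\begin{lemma}\label{lemma:trace}
Let $\nu\in\mbC$, $\xi\in\mbC[\lambda]$, and $E=\lambda^\nu e^u$, where $u\in\lambda^{-1}\mbC[[\lambda^{-1}]]$ vanishes at $\bt=\bp=0$. Let $B\colon\lambda^\nu\mbC[\lambda]\to\lambda^{\nu-1}\mbC[[\lambda^{-1}]]$ be the map with graph $E\,\mbC[\lambda]$. Then
$$
\tr\big((\xi\d)_{+-}B\big)=\frac{\nu(\nu-1)}{2}\,\xi'(0)-\frac12\Res\frac{\xi E''}{E}.
$$
\end{lemma}
\begin{proof}
Omit the factor $\lambda^\nu$, so that $\d$ becomes $\d+\nu/\lambda$. For a polynomial $P$ we have
$$
BP=-e^u(e^{-u}P)_-=\Res_\mu\big(B(\lambda,\mu)P(\mu)\big),\qquad B(\lambda,\mu):=\frac{1-e^{u(\lambda)-u(\mu)}}{\lambda-\mu}\in\frac1{\lambda\mu}\mbC[[\lambda^{-1},\mu^{-1}]].
$$
The trace is the sum over $n\ge0$ of the coefficients of $\lambda^n\mu^{-n-1}$ in $\xi(\lambda)(\d_\lambda+\nu/\lambda)B(\lambda,\mu)$, that is, the residue of its restriction to $\mu=\lambda$. This restriction equals
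$$
-\xi\Big(\frac{u''+(u')^2}{2}+\frac{\nu u'}{\lambda}\Big)=-\frac\xi2\Big(\frac{E''}{E}-\frac{\nu(\nu-1)}{\lambda^2}\Big).\qedhere
$$
\end{proof}

\begin{lemma}\label{lemma:kernel}
We have $\mcL_\xi K=0$ for all $\xi\in A[\lambda]$.
\end{lemma}
\begin{proof}
\emph{1. The gradient of $W$.} Let $\delta$ be the derivative along $\delta\bt\in\mcH_+$ with $\bp$ fixed, and write $\delta\phi=\eta\phi'$. By~\eqref{eq:variation of T},
\begin{gather}\label{eq:variation of f}
\delta f=\eta\d f+T_\phi\,\delta\bs,\qquad\delta\bt=(\delta f)_+.
\end{gather}
In particular $\delta\bt^A=(\eta\d f)^A_+$. By~\eqref{eq:nonvanishing}, this is a bijection between $\eta\in A[\lambda]$ and $\delta\bt^A\in A[z]$. So $\phi$ and $J$ depend on $\bt$ only through $\bt^A$. Computing $\Omega(f,\delta f)$ first from $f=\bq+f_-$ and then from~\eqref{eq:variation of f}, we get
$$
\Omega(f,\delta\bt)+\Omega(\bq,\delta f)=2h_{\eta\d}(f)+\Omega(\bp,\delta\bs),\qquad\text{whence}\qquad\delta W=\Omega(f,\delta\bt)-h_{\eta\d}(f).
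$$
Define $y\in\mcH_-$ by $\Omega(y,\delta\bt)=-h_{\eta\d}(f)$, and put $\tilde f:=f+y$. Then $\tilde f_+=\bq$ and $\delta W=\Omega(\tilde f,\delta\bt)$. The coefficients of $y$ lie in $F^d$, because $\eta=0$ for $\delta\bt\in F^1[z]$.

\medskip

\emph{2. Expansion in $\hbar$.} Put $L:=\xi\d$. Let $B\colon\delta\bt\mapsto\delta\tilde f_-$ be the Hessian of $W$, let $\delta_\xi$ be the derivative along $(L\tilde f)_+$, and let $\hbar\Delta$ be the second order part of $\widehat L$. The Leibniz rule gives
\begin{gather}\label{eq:expansion}
\frac{\mcL_\xi K}{K}=\frac{h_L(\tilde f)}{\hbar}+\Big(\delta_\xi\log J+\frac12\str(L_{+-}B)+\kappa\,(\xi^\circ)'(0)\Big)+\hbar\frac{\Delta J}{J}.
\end{gather}
Both vectors $(Lf)_+$ and $(L\tilde f)_+$ have $A$-component $(\xi\d f)^A_+$, so both correspond to $\eta=\xi$. Therefore $\Omega(y,Lf)=-h_L(f)$ and $\delta_\xi\phi=\xi\phi'$. As $F^d$ is isotropic, $h_L(y)=0$, and so
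$$
h_L(\tilde f)=h_L(f)+\Omega(y,Lf)+h_L(y)=0.
$$
We saw in the proof of Lemma~\ref{lemma:recursion} that no term of $\Delta$ has two derivatives along $A[z]$. Hence $\Delta J=0$. It remains to treat the middle term of~\eqref{eq:expansion}.

\medskip

\emph{3. The supertrace.} By~\eqref{eq:variation of f}, $B$ preserves $F^1$. Being symmetric, it also preserves $F^d=(F^1)^\perp$. So the supertrace is a sum of contributions of $H/F^1$, $F^1/F^d$, and $F^d$. The first and the last are equal, since these spaces are dual and both $B$ and $L_{+-}$ are symmetric. Modulo $F^d$ we have $\delta\tilde f=\delta f$. Thus the graph of $B$ is $A[\lambda]\,\d f^A$ on $H/F^1$, and it is $T_\phi(F^1[z])$ on $F^1/F^d$. On these two quotients $B$ and $L$ do not lower the cohomological degree, so we can pass to the associated graded. This replaces $c_1,\phi,\xi,f^A$ by $0,\varphi,\xi^\circ,f^\circ$. From now on we write $\xi$ for $\xi^\circ$.

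A basis vector of $H^{r,s}$ with $r<d$ now contributes $(-1)^{r+s}$ times a trace computed in $\mbC((z^{-1}))$ with $\theta=z\frac d{dz}+b_r$. If $d=1$, then $r=b_r=0$ and $L_{+-}=0$ there by~\eqref{eq:leading}. Since also $\kappa=0$ and $J=1$, the lemma is proved for $d=1$.

Let $d$ be even. Then $b_r\notin\mbZ$, and $z^k\mapsto\lambda^{b_r+k}/(b_r+1)_k$ identifies $\mbC((z^{-1}))$ with $\lambda^{b_r}\mbC((\lambda^{-1}))$, where $\lambda$ and $\d$ act in the usual way. For $0<r<d$ the graph becomes $\varphi^{b_r}\mbC[\varphi]=(\lambda-v)^{b_r}\mbC[\lambda]$. By Lemma~\ref{lemma:trace}, the trace is
\begin{gather}\label{eq:middle trace}
\tfrac12b_r(1-b_r)\big(\xi'(v)-\xi'(0)\big).
\end{gather}
For $r=0$, note that $\d(\bp^\circ-z)=-1-\sum_kp_{\pt,k}(-z)^{-k-2}$ and $(-z)^{-j}\mapsto(-b_0)_j\lambda^{b_0-j}$. Hence $\d f^\circ\mapsto-\varphi'\varphi^{b_0}e^M$, and the graph is $(\lambda-v)^{b_0}e^{M_-}\mbC[\lambda]$. By Lemma~\ref{lemma:trace}, the trace is~\eqref{eq:middle trace} minus
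$$
I:=\Res\left[\xi\Big(\frac{M_-''+(M_-')^2}{2}+\frac{b_0M_-'}{\lambda-v}\Big)\right].
$$
Adding the contributions and using $\sum_s(-1)^sh^{0,s}=\chi(\mathcal O_X)$ and $b_d=1-b_0$, we obtain
\begin{gather}\label{eq:supertrace}
\tfrac12\str(L_{+-}B)=\kappa\big(\xi'(v)-\xi'(0)\big)-\chi(\mathcal O_X)I.
\end{gather}

\medskip

\emph{4. The variation of $J$.} From $\delta_\xi\varphi=\xi\varphi'$ we get $\delta_\xi v=-\xi(v)$, $\delta_\xi\log(\varphi'(v))=\xi'(v)$, and $\delta_\xi M=\xi M'$. Integration by parts gives
$$
\delta_\xi\Res(M_+M')=\Res\big(\xi M'(M_-'-M_+')\big)=\Res\big(\xi(M_-')^2\big),
$$
and $\delta_\xi\Res(PM')=\Res\big((\delta_\xi P-\xi P')M_-'\big)$ for any series $P\in\mbC[\lambda]$. For $P=\log\varphi'$ and $P=\log\frac{\varphi}{\lambda-v}$, the expression $\delta_\xi P-\xi P'$ equals $\xi'$ and $\frac{\xi-\xi(v)}{\lambda-v}$, respectively. The corresponding residues are $-\Res(\xi M_-'')$ and $\Res\frac{\xi M_-'}{\lambda-v}$. Since $b_0=-\frac{d-1}2$, we conclude that
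$$
\delta_\xi\log J=-\kappa\,\xi'(v)+\chi(\mathcal O_X)I.
$$
By~\eqref{eq:supertrace}, the middle term of~\eqref{eq:expansion} vanishes.
\end{proof}

\section{The Virasoro constraints in odd dimensions}

Here we show that the restriction on $d$ in Theorem~\ref{main theorem} cannot be dropped, although the constraints still remove all but finitely many descendants of the unit.

\begin{proposition}\label{prop:odd}
Let $d\ge3$ be odd, and let $X$ satisfy the Virasoro constraints.
\begin{itemize}
\item[1.] There is a nonzero series that is annihilated by all $\mcL_\xi$ and $\overline\mcL_\xi$ and vanishes at $\bt^\circ=0$.

\smallskip

\item[2.] Every Taylor coefficient of $Z$ is a finite $\mbC[\hbar^{\pm1}]$-linear combination of Taylor coefficients without insertions $\tau_n(1)$, $n>\frac{d+1}2$.
\end{itemize}
\end{proposition}
\begin{proof}
1. Multiplication by $\pt\,z^{-d}$ is skew because $d$ is odd. It commutes with $z$, with cup products, and with $\theta$ for both Hodge gradings, and it raises the cohomological degree. As in Lemma~\ref{lemma:string}, it follows that its quantization
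$$
C=\frac1{2\hbar}\sum_{i+j=d-1}(-1)^iq_iq_j+\sum_{i\ge d}q_i\frac{\d}{\d t^{\pt}_{i-d}},\qquad q_i:=t^1_i-\delta_{i,1},
$$
commutes with all $\mcL_\xi$ and $\overline\mcL_\xi$. So $\big(C+\frac{\delta_{d,3}}{2\hbar}\big)Z$ is a solution that vanishes at $\bt^\circ=0$. Its coefficient of $t^1_{d-2}$ is $Z(0)/\hbar\ne0$.

\medskip

2. Put $n_0:=\frac{d+1}2=1-b_0$, and call $\tau_n(1)$ high if $n>n_0$. By~\eqref{eq:leading}, the $H^0$-component of $\lambda^{k+1}\d z^n$ is zero if $n<n_0<n+k$, and it is $(k+1)!\,z^{n_0+k}$ if $n=n_0$. So the shift $-z$ and the second order terms of $\mcL_{\lambda^{k+1}}$ create no high insertions, and the only insertion that can become high is $\tau_{n_0}(1)$. Consider $\tau_{n_0+k}(1)\tau_{n_0}(1)^j\mathsf M$, where $k\ge1$ and $\mathsf M$ does not contain $\tau_{n_0}(1)$. The Taylor coefficient of $\mcL_{\lambda^{k+1}}Z=0$ labelled by $\tau_{n_0}(1)^{j+1}\mathsf M$ contains it with the factor $(j+1)(k+1)!$, and all other terms have fewer high insertions. Induction finishes the proof.
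\end{proof}

For threefolds, the string and dilaton equations then leave only $\tau_2(1)$ among the descendants of the unit.

\section{The Gromov--Witten invariants of a uniruled variety}

In this section $d\ge1$ is arbitrary, and the Virasoro constraints are not assumed. Define an operator $S(x)$ on $H\otimes\Lambda[[x]]$ by
$$
(S(x)\gamma,\gamma'):=(\gamma,\gamma')+\sum_{k\ge0,\,\beta\ne0}x^{k+1}Q^\beta\langle\tau_k(\gamma)\tau_0(\gamma')\rangle_{0,\beta}.
$$
It is the fundamental solution of the quantum differential equation (see, e.g.,~\cite{Giv96,Giv01}):
\begin{gather}\label{eq:QDE}
\d_DS=x\big((D\,*)\circ S-S\circ(D\,\cup)\big),\qquad S(x)^{-1}=S(-x)^*,
\end{gather}
where $D$ is a divisor class, $\d_DQ^\beta:=(D\cdot\beta)Q^\beta$, $D\,*$ is the small quantum multiplication, and $S^*$ is the adjoint of $S$. The \emph{quantum period} of $X$ is
$$
G(x):=1+\sum_{c_1\cdot\beta\ge2}\langle\tau_{c_1\cdot\beta-2}(\pt)\rangle_{0,\beta}\,Q^\beta x^{c_1\cdot\beta}.
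$$
The string and divisor equations give $(S\,\pt,1)=G$ and $(S\,\pt,c_1)=G'$. Virtual classes are algebraic, so $S$ preserves the difference of the Hodge degrees. Therefore
$$
S(x)^{-1}1=G(-x)+U_0,\qquad S(x)^{-1}c_1=G'(-x)+U_1,
$$
where $U_0$ and $U_1$ have coefficients in $\bigoplus_{r\ge1}H^{r,r}$. By Lemma~\ref{lemma:string}, a primary invariant with $\beta\ne0$ vanishes if it has an insertion from $A+\overline A$. The primary invariants determine all genus $0$ invariants~\cite{KM98}. Hence $G$, $U_0$, and $U_1$ are determined by stationary invariants.

\medskip

Fix $g\ge0$ and $n\ge1$ with $2g-2+n>0$, and a product $\mathsf M$ of $n-1$ arbitrary insertions. Put
$$
\Phi(\gamma):=\sum_{k,\beta}x^kQ^\beta\langle\tau_k(\gamma)\,\mathsf M\rangle_{g,\beta},
$$
and extend $\Phi$ linearly over $\Lambda[[x]]$.

\begin{theorem}\label{second theorem}
Let $X$ be uniruled and $\alpha\in A+\overline A$. There is a unique pair of polynomials $P_0,P_1\in\Lambda[x]$ such that
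\begin{gather}\label{eq:Pade}
G'(-x)P_0-G(-x)P_1=G'(-x)\Phi(\alpha U_0)-G(-x)\Phi(\alpha U_1).
\end{gather}
Their degrees are at most $3g-3+n$, and
\begin{gather}\label{eq:second formula}
\Phi(\alpha)=\frac{P_0-\Phi(\alpha U_0)}{G(-x)}.
\end{gather}
\end{theorem}

The classes $\alpha U_0$ and $\alpha U_1$ are stationary. So~\eqref{eq:second formula} removes one nonstationary insertion without changing the genus or the other insertions. Applied at most $n$ times, it expresses any $n$-point invariant through stationary ones.

\begin{example}
Let $X=\mbP^1$, $g=n=1$, and $\alpha=1$. Modulo $Q^2$ we have $G=1+Qx^2$, $U_0=2Qx^3\pt$, $U_1=2(1-Qx^2)\pt$, and $\Phi(\pt)=\frac1{24}(Qx^2-1)$. Equation~\eqref{eq:Pade} reads $2QxP_0+(1+Qx^2)P_1=\frac1{12}(Qx^2-1)$. Its coefficients of $1$ and $Qx^2$ give the correct value $\langle\tau_1(1)\rangle_{1,0}=\frac1{12}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{second theorem}]
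Define $\overline\Phi$ in the same way as $\Phi$, but with $\psi_1$ replaced by the class $\overline\psi_1$ pulled back from $\oM_{g,n}$. For $\gamma\in H$, the series $\overline\Phi(\gamma)$ is a polynomial in $x$ of degree at most $\dim\oM_{g,n}=3g-3+n$. By~\cite{KM98}, $\psi_1-\overline\psi_1$ is the virtual divisor of maps for which the first marking is the only marking on a genus $0$ tail. The splitting axiom and the identity
$$
\frac1{1-x\psi_1}=\frac1{1-x\overline\psi_1}+\frac{x(\psi_1-\overline\psi_1)}{(1-x\psi_1)(1-x\overline\psi_1)}
$$
therefore give $\Phi(\gamma)=\overline\Phi(S\gamma)$.

By Lemma~\ref{lemma:string}, quantum multiplication by $\alpha$ is the cup product, so $\alpha\,\cup$ commutes with $D\,*$. For an ample $D$, a solution of the differential equation in~\eqref{eq:QDE} is determined by its value at $Q=0$. Hence $S$ commutes with $\alpha\,\cup$. Putting $P_0:=\overline\Phi(\alpha)$ and $P_1:=\overline\Phi(\alpha c_1)$, we get
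$$
P_0=G(-x)\Phi(\alpha)+\Phi(\alpha U_0),\qquad P_1=G'(-x)\Phi(\alpha)+\Phi(\alpha U_1),
$$
which implies~\eqref{eq:Pade} and~\eqref{eq:second formula}.

For uniqueness, fix $N$ and consider the matrix of Taylor coefficients of the $2N+2$ series $x^iG$, $x^iG'$, $0\le i\le N$. By Proposition~\ref{prop:period}, one of its maximal minors is nonzero after a specialization of the Novikov variables. So this minor is nonzero in the domain $\Lambda$, and Cramer's rule determines any solution of~\eqref{eq:Pade} of degree at most $N$.
\end{proof}

\begin{corollary}\label{corollary}
The stationary invariants, together with the algebra $H$, its pairing, its Hodge decomposition, and $c_1$, determine all Gromov--Witten invariants of $X$ in each of these cases:
\begin{itemize}
\item[1.] $X$ is uniruled;
\item[2.] $d=1$, or $d$ is even and $X$ satisfies the Virasoro constraints;
\item[3.] $d\ge3$ and the canonical class of $X$ is nef.
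\end{itemize}
\end{corollary}
\begin{proof}
Genus $0$ was discussed above, and Cases~1 and~2 follow from Theorems~\ref{second theorem} and~\ref{main theorem}. Case~3 is the usual dimension count. By Lemma~\ref{lemma:string}, we may assume that there are no insertions $\tau_0(\alpha)$, $\alpha\in A+\overline A$. A nonzero invariant of genus $g\ge1$ with insertions $\tau_{k_i}(\gamma_i)$, $\gamma_i\in H^{r_i,s_i}$, satisfies
$$
\sum(k_i+r_i-1)=\sum(k_i+s_i-1)=(3-d)(g-1)+c_1\cdot\beta\le0.
$$
All terms of the two sums are nonnegative, so they vanish. The only possible nonstationary insertion is then $\tau_1(1)$, which the dilaton equation removes.
\end{proof}

\appendix

\section{The quantum period of a uniruled variety}

Fix an embedding $X\subset\mbP^N$ and specialize $Q^\beta$ to $q^{\deg\beta}$. Then $G=\sum G_mx^m$ with $G_m\in\mbQ[[q]]$.

\begin{proposition}\label{prop:period}
If $X$ is uniruled, then $G'/G$ is not a rational function of $x$ over $\mbQ((q))$.
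\end{proposition}

We use the following facts from~\cite[Sections~II.3 and~II.7]{Kol96}. A map $f\colon\mbP^1\to X$ is \emph{free} if $f^*T_X$ is globally generated. Put $c(f):=\deg f^*T_X$; a nonconstant free map has $c(f)\ge2$. The images of the nonfree maps of degree at most $e$ lie in a proper closed subset $X_e\subset X$. Fix a point $o\notin\bigcup_eX_e$, and call $f$ \emph{based} if $f(\infty)=o$. A based map is free, and the space of based maps is unobstructed of dimension $c(f)$ at $f$. A tree of free maps that sends a smooth point to $o$ can be smoothed to a based map.

\medskip

For $m\ge1$, let $h(m)$ be the least degree of a based map with $c(f)\ge m$. It is finite because $X$ is uniruled. The function $h$ is nondecreasing and unbounded, and $h(1)=h(2)$. It is subadditive, since two based maps can be joined at $o$ and smoothed. In particular,
\begin{gather}\label{eq:h bound}
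h(m)\le(m-1)h(1),\qquad m\ge2.
\end{gather}

\begin{lemma}\label{lemma:leading}
For $m\ge2$ we have $G_m=g_mq^{h(m)}+O(q^{h(m)+1})$ with $g_m\in\mbQ$. If $h(m)<h(m+1)$, then $g_m>0$. If $m$ is prime, then $m$ does not divide the denominator of $g_m$.
\end{lemma}

The proof uses Givental's graph space~\cite{Giv96} in the based form of~\cite{Bra04}. A dimension count similar to the one in Step~2 appears, for two-point invariants, in~\cite{PD26}.

\begin{proof}
\emph{1. Localization.} Fix $1\le e\le h(m)$, and choose coordinates with $o=[1:0:\cdots:0]$. Consider the unmarked genus $0$ stable maps to $X\times\mbP^1$ of the classes $(\beta,1)$ with $\deg\beta=e$ and $c_1\cdot\beta=m$. Such a map consists of the graph of a map $f\colon\mbP^1\to X$ and trees of degrees $e_1,\ldots,e_r>0$ attached at distinct points $y_1,\ldots,y_r$. Let $\mcY$ be the space of those for which $f$ is based and all $y_j\ne\infty$. Its virtual dimension is $m$.

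Let $\mbA$ be the affine space of $(N+1)$-tuples of polynomials in $t$ in which the first is monic of degree $e$ and the others have smaller degree. Multiplying the homogeneous coordinates of $f$ by $\prod(t-y_j)^{e_j}$ defines a proper morphism $\varpi\colon\mcY\to\mbA$. It is the restriction over $\mbA$ of the morphism from the graph space to the projective space of polynomial maps~\cite{Giv96}. It is equivariant for the action of $\mbC^*$ scaling $t$, and the weights on $\mbA$, with origin $0=(t^e,0,\ldots,0)$, are positive.

The fixed locus of $\mcY$ is $\ev^{-1}(o)\subset\bigsqcup_\beta\oM_{0,1}(X,\beta)$. Its virtual normal bundle has Euler class $w(w-\psi)$, where $w$ is the weight of $T_0\mbP^1$. Virtual localization~\cite{GP99} gives, in the localized equivariant Chow group of $\varpi(\mcY)$,
\begin{gather}\label{eq:localization}
\varpi_*[\mcY]^\vir=\big([q^e]G_m\big)\,w^{-m}[0].
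\end{gather}

\medskip

\emph{2. Maps with $r\ge1$ have image of dimension less than $m$.} Suppose that exactly $s$ of the points $y_j$ lie outside the finite set $f^{-1}(X_e)$. The locus of such maps with a given $c(f)$ has image of dimension at most $c(f)+s$ in $\mbA$. Each of these $s$ trees has a nonconstant component through $f(y_j)$, and it is free. Attach only these $s$ components to $f$ and smooth. We get a based map $f_1$ with $\deg f_1\le e$ and $c(f_1)\ge c(f)+2s$. If $\deg f_1<h(m)$, then $c(f_1)<m$. Otherwise $\deg f_1=e$, so no nonconstant component was discarded, and we have $c(f_1)=m$ and $s=r\ge1$. In both cases $c(f)+s<m$.

The locus $r=0$ is unobstructed and is embedded by $\varpi$. It follows that $\varpi_*[\mcY]^\vir=[\mcZ]$, where $\mcZ\subset\mbA$ is the closure of the space of based maps with $\deg f=e$ and $c(f)=m$. If $e<h(m)$, then $\mcZ$ is empty, which proves the first claim.

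\medskip

\emph{3. The leading coefficient.} Let $e=h(m)$. If $\mcZ$ is empty, then $g_m=0$. This does not happen if $h(m)<h(m+1)$, because then a map realizing $h(m)$ has $c(f)=m$. Suppose that $\mcZ$ is nonempty. Take any set of coordinates on $\mbA$ without common zeros on $\mcZ\setminus0$, and let $l$ be the least common multiple of their weights. Then $m$ general linear combinations of their powers of weight $l$ have no common zeros on $\mcZ\setminus0$, so they define a finite map $\rho\colon\mcZ\to\mbC^m$. Pushing~\eqref{eq:localization} forward and using $[0]=(lw)^m[\mbC^m]$, we get
$$
g_m=\frac{\deg\rho}{l^m}>0.
$$

Now let $m$ be prime, and consider a point of $\mcZ$ fixed by the $m$-th roots of unity. Then $f$ factors through $t\mapsto t^m$, and the set $\{y_j\}$ is invariant. By~\eqref{eq:h bound} we have $e<mh(1)$, so $f$ is constant. Thus every tree passes through $o$ and has degree at least $h(1)$. So there are fewer than $m$ trees, and hence $\{y_j\}=\{0\}$. We see that the only fixed point is the origin. This means that the coordinates with weights prime to $m$ have no common zeros on $\mcZ\setminus0$, so $l$ can be chosen prime to $m$.
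\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:period}]
Write $S(x)\pt=\sum V_mx^m$. Equation~\eqref{eq:QDE} with $D=c_1$ and the dimension constraint give $(m+\mathsf D)V_m=c_1*V_{m-1}$, where $\mathsf D$ acts on $H^{2d-2j}$ by $j\ge0$. Suppose that $G'/G$ is rational. Its coefficients and the entries of $c_1*$ in a rational basis generate a finitely generated subfield of $\mbQ((q))$, which we embed in $\mbC$. The recursion gives $\|V_m\|\le C^{m+1}/m!$ for some $C$, so $G$ is an entire function of exponential type. It has finitely many zeros, so $G=e^{ux}P(x)$ with $P$ a polynomial, by Hadamard's theorem. Here $u$ is the value of $G'/G$ at infinity, and hence $u$ and $P$ are defined over $\mbQ((q))$.

As $h$ is unbounded, Lemma~\ref{lemma:leading} shows that $g_m\ne0$ for infinitely many $m$. So $u\ne0$, and
$$
G_m=\frac{u^m}{m!}R(m)
$$
for a polynomial $R$ over $\mbQ((q))$ with $R(0)=1$. Write $u=q^a(u_0+O(q))$ and $R=q^{-c}(R_0+O(q))$, where $u_0\in\mbQ^*$, $c\ge0$, and $R_0$ is a nonzero polynomial over $\mbQ$. For large $m$ the order of $G_m$ is $am-c$. By the lemma, $h(m)\le am-c$ for large $m$, with equality infinitely often. By subadditivity, $\inf h(m)/m=\lim h(m)/m=a$, so $h(m)\ge am$ for all $m$. Hence $c=0$, $R_0(0)=1$, and for all large $m$ we have $h(m)=am$ and
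$$
g_m=\frac{u_0^m}{m!}R_0(m).
$$
If $m$ is a large prime, then $u_0$ is a unit modulo $m$ and $R_0(m)\equiv1\pmod m$. So $m$ divides the denominator of $g_m$, contrary to Lemma~\ref{lemma:leading}.
\end{proof}

\end{document}
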